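\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{Proof of the flying ice cube effect\\ for the Berendsen thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berendsen thermostat controls the temperature of a molecular dynamics
simulation by rescaling the velocities. It has been observed since the 1990s
that it can turn the system into a ``flying ice cube'', a frozen configuration
whose kinetic energy lies entirely in the motion of the center of mass. We prove
that this is the generic outcome, for any number of particles, any target
temperature and any coupling time. For every potential, a trajectory with
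nonzero total momentum approaches motions of constant potential energy. For
generic pair potentials, every such trajectory freezes. Almost every trajectory
converges to a local minimum of the potential, and the energy of each normal
mode decays like $1/t$, with an explicit constant that is larger for slower
modes. We also prove freezing for periodic velocity rescaling, and show that the
effect survives time discretization and weak breaking of momentum conservation.
\end{abstract}

\section{Introduction}

A molecular dynamics simulation at a prescribed temperature needs a rule for
adding and removing energy. The simplest rule multiplies all velocities by a
common factor~\cite{Woodcock}. Its gradual version, the Berendsen
thermostat~\cite{Berendsen}, is one of the most widely used algorithms in
molecular simulation; see~\cite{Braun} for an account of its use. Both rules can
fail dramatically. The internal motion dies out while the center of mass
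accelerates, although the total kinetic energy keeps its intended value. This is
the \emph{flying ice cube} effect~\cite{Lemak,Harvey}.

To formulate the problem, consider $N\ge2$ particles with masses $m_i$ and
positions $r_i$ in the periodic box $\T^d=(\R/\ell\Z)^d$. They interact through
a translation invariant potential $U$. In the coordinates $q_i=\sqrt{m_i}\,r_i$
and $p=\dot q$, the kinetic energy is $K=|p|^2/2$. Given a target $K_0>0$ and a
coupling time $\tau>0$, the Berendsen dynamics is
\begin{equation}\label{eq:B}
 \dot q=p,\qquad \dot p=-\nabla U(q)+\alpha p,\qquad
 \alpha=\frac1{2\tau}\Bigl(\frac{K_0}{K}-1\Bigr).
\end{equation}
In \emph{periodic rescaling}, the system follows Newton's equations for a time
$h$, after which $p$ is replaced by $\lambda p$, where
\begin{equation}\label{eq:rescale}
 \lambda=\Bigl[1+\theta\Bigl(\frac{K_0}{K}-1\Bigr)\Bigr]^{1/2},
 \qquad 0<\theta\le1 .
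\end{equation}
The choice $\theta=h/\tau$ approximates~\eqref{eq:B}, and $\theta=1$ is simple
velocity rescaling. The problem is to determine what these dynamics converge to.
Is freezing confined to small systems, low temperatures or special initial data?
If it occurs, how fast is it?

The effect was found by Lemak and Balabaev~\cite{Lemak} and by Harvey, Tan and
Cheatham~\cite{Harvey}, who named it and traced it to a systematic bias of the
rescaling. Morishita~\cite{Morishita} derived an approximate distribution
for~\eqref{eq:B}, intermediate between the canonical and microcanonical
ensembles. Golo and Shaitan~\cite{Golo} analyzed a variant of~\eqref{eq:B} for
the ideal gas. The closest work to ours is that of Braun, Moosavi and
Smit~\cite{Braun}. They give a graphical argument for freezing in the case of a
single harmonic diatomic molecule on a line, under simple rescaling, and they
study interacting molecules numerically. To our knowledge, there has been no
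convergence theorem for an interacting many-particle system, and no result on the
rate.

\smallskip
\noindent\textbf{Contribution:}
We answer these questions for nonzero total momentum and generic interactions.
No smallness assumption is made on $N$, $K_0$, $\tau$ or the initial energy, and
no ergodic hypothesis is used. For a generic pair potential, every such
trajectory of~\eqref{eq:B} converges to a rigidly translating configuration. For
almost every initial condition this configuration is a local minimum of $U$, and
the energy $E_j$ of the normal mode with frequency $\omega_j$ satisfies
\begin{equation}\label{eq:law}
 \lim_{t\to\infty}t\,E_j(t)=2K_0\Bigl(4\tau+\frac1{\tau\omega_j^2}\Bigr).
\end{equation}
The limit involves neither the initial amplitudes nor the anharmonic part of
$U$. It gives a precise form to the observation that the thermostat favors low
frequencies over high ones. Without any genericity, we show that the
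fluctuations of $K$ vanish and that~\eqref{eq:B} has no absolutely continuous
invariant probability measure.

\smallskip
\noindent\textbf{Organization:}
Section~\ref{sec:method} explains the mechanism and states
Theorems~\ref{thm:main} and~\ref{thm:generic}. They are proved in
section~\ref{sec:proof}, with one step deferred to the appendix.
Section~\ref{sec:examples} treats the Verlet scheme, rotating molecules and
stochastic rescaling. Section~\ref{sec:conclusion} describes what remains open.

\section{Monotonicity and averaging}\label{sec:method}

Let $x$ be the configuration modulo translations. It lies in a flat torus of
dimension $n=d(N-1)$. We split $p$ orthogonally into an internal part
$y\in\R^n$ and a translational part
\[
 P=\Bigl(\sum_i m_i\Bigr)^{-1/2}\sum_i m_i\dot r_i\in\R^d .
\]
Then $K=|y|^2/2+\kappa$, where $\kappa=|P|^2/2$ is the kinetic energy of the
center of mass. Regarding $U$ as a function of $x$, defined on an open set
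$\mathcal O$, we rewrite~\eqref{eq:B} as
\begin{equation}\label{eq:red}
 \dot x=y,\qquad \dot y=-\nabla U(x)+\alpha y,\qquad \dot P=\alpha P .
\end{equation}
The phase space is $\Gamma=\mathcal O\times\R^n\times(\R^d\setminus\{0\})$.
The direction of $P$ never changes.

The total energy $H=U+K$ satisfies $\dot H=2\alpha K$, while
$\frac{d}{dt}\log\kappa=2\alpha$. Put $g(s)=s-K_0\log s$ and
\begin{equation}\label{eq:L}
 L=H-K_0\log\kappa=U(x)+\tfrac12|y|^2+g(\kappa).
\end{equation}
Then
\begin{equation}\label{eq:dL}
 \dot L=2\alpha(K-K_0)=-\frac{(K-K_0)^2}{\tau K}.
\end{equation}
This identity is an exact, pathwise form of the bias discussed
in~\cite{Harvey}. The function $g$ is strictly convex with its minimum at
$K_0$, so the minima of $L$ are flying ice cubes. A fluctuation of $K$ of either
sign lowers $L$.

The dissipation in~\eqref{eq:dL} is degenerate, since it involves only the
scalar $w=K-K_0$. In terms of $w$ we have the closed system
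\begin{equation}\label{eq:w}
 \dot x=y,\qquad \dot y=-\nabla U(x)-\frac{w}{2\tau(K_0+w)}\,y,\qquad
 \dot w=-\frac w\tau-\nabla U(x)\cdot y .
\end{equation}
Let $x_*$ be a nondegenerate local minimum of $U$. Choose orthonormal
coordinates centered at $x_*$ in which the Hessian is
$\operatorname{diag}(\omega_1^2,\dots,\omega_n^2)$, with $\omega_j>0$, and set
\[
 E_j=\tfrac12\bigl(y_j^2+\omega_j^2x_j^2\bigr).
\]
Formally, mode $j$ forces the equation for $w$ at frequency $2\omega_j$ with
amplitude $\omega_jE_j$. Inserting the periodic response into~\eqref{eq:dL} and
averaging over the phases suggests
\begin{equation}\label{eq:c}
 \dot E_j\approx-c_jE_j^2,\qquad
 c_j=\frac{\omega_j^2\tau}{2K_0(1+4\omega_j^2\tau^2)} .
\end{equation}
The right-hand side of~\eqref{eq:law} is $1/c_j$.

The rigorous statements use the following assumptions.
\begin{enumerate}
\item $U:\mathcal O\to\R$ is smooth and has compact sublevel sets.
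\item Every solution of $\ddot x=-\nabla U(x)$ along which $U$ is constant is an
equilibrium.
\item At every critical point of $U$ the Hessian is nonsingular, and the square
roots of its positive eigenvalues, listed with multiplicity, are linearly
independent over $\mathbb Q$.
\end{enumerate}
Assumption 1 allows all smooth potentials on the torus. It also allows
potentials that tend to $+\infty$ at collisions, such as the Lennard-Jones
potential with a smooth cutoff.

\begin{thm}\label{thm:main}
Let $K_0>0$ and $\tau>0$, and consider~\eqref{eq:red} with $P(0)\ne0$.
\begin{itemize}
\item[(a)] Under assumption 1, the solution exists for all $t\ge0$, stays in a
compact subset of $\Gamma$, and satisfies $K(t)\to K_0$. Its limit set is a
union of Newtonian orbits along which $U$ is constant. The flow has no
absolutely continuous invariant probability measure.
\item[(b)] Under assumptions 1 and 2, $y(t)\to0$, $\nabla U(x(t))\to0$ and
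$\kappa(t)\to K_0$.
\item[(c)] Under assumptions 1--3, $x(t)$ converges to a critical point $x_*$.
For Lebesgue almost every initial condition, $x_*$ is a local minimum
and~\eqref{eq:law} holds for $j=1,\dots,n$.
\item[(d)] Under assumptions 1--3, for every $c\in\R$ there is $h_0>0$ with the
following property. If $0<h\le h_0$ and $0<\theta\le1$, then every orbit of
periodic rescaling that starts in $\{L\le c\}$ converges to a point with $y=0$,
$\nabla U(x)=0$ and $\kappa=K_0$.
\end{itemize}
\end{thm}

Assumptions 2 and 3 can be achieved by an arbitrarily small change of the pair
interaction. To state this, fix a range $R>0$ and a smooth function $\chi$ that
is positive on $(-\infty,R^2)$ and zero on $[R^2,\infty)$.

\begin{thm}\label{thm:generic}
Let $U$ satisfy assumption 1.
\begin{itemize}
\item[(a)] There is an integer $D=D(N,d,R/\ell)$ such that, for Lebesgue almost
every polynomial $\pi$ of degree less than $D$, the potential
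\[
 U_\pi=U+\sum_{i<j}\sum_{\nu\in\ell\Z^d}(\chi\pi)\bigl(|r_i-r_j+\nu|^2\bigr)
\]
has the following property. Along every Newtonian motion with constant $U_\pi$,
each distance $|r_i-r_j+\nu|$ that is smaller than $R$ is constant. If
$R>\sqrt d\,\ell$, then $U_\pi$ satisfies assumptions 1 and 2.
\item[(b)] For a residual set of $v=(v_{ij})\in C^\infty(\T^d)^{N(N-1)/2}$, the
potential $U_v=U+\sum_{i<j}v_{ij}(r_i-r_j)$ satisfies assumptions 1--3.
\end{itemize}
\end{thm}

Assumption 2 cannot be dropped from Theorem~\ref{thm:main}(b): for the ideal gas
$U=0$, the vector $y/|P|$ is constant. Theorem~\ref{thm:generic}(a) adds the
same radial function to every pair, so it covers identical particles. With
Theorem~\ref{thm:main}(a) it shows, for any range $R$, that the limiting motions
preserve all distances within that range.

Theorem~\ref{thm:main} also bears on two common remedies. A larger $\tau$ does
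not prevent freezing. Nor does a smaller $h$ in simple rescaling, even though
this scheme approximates the Gaussian isokinetic thermostat on finite time
intervals as $h\to0$; see~\cite[section 3.2]{Braun}.

The global part of the proof applies LaSalle's invariance
principle~\cite{LaSalle} to~\eqref{eq:dL}. Assumption 2 is an analogue of
Saari's conjecture in celestial mechanics. Schmah and Stoica~\cite{SS} proved
generic forms of that conjecture by applying transversality to iterated Lie
derivatives, and we use their idea. Their theorem on potentials concerns a fixed
observable and unrestricted perturbations. Here the observable is the potential
itself, and the perturbation is one function shared by all pairs. Contributions
of pairs at equal distances could therefore cancel. We prevent this by using
only derivatives of even order.

The local part uses the Birkhoff and Poincar\'e--Dulac normal
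forms~\cite{Arnold1,Arnold2}. These leave open the possibility that some mode
decays faster than $1/t$. We show by a volume estimate that this happens only
for a null set of initial conditions.

\section{Proof of the main theorems}\label{sec:proof}

Theorem~\ref{thm:main} rests on a global statement and a local one. Let $\Phi_t$
be the Newtonian flow on $\Gamma$, given by~\eqref{eq:red} with $\alpha=0$. It
is complete by assumption 1 and conservation of energy. Let $\Psi$ be $\Phi_h$
followed by the rescaling~\eqref{eq:rescale}.

\begin{thm}\label{thm:global}
Under assumption 1, every forward orbit of~\eqref{eq:red} or of $\Psi$ in
$\Gamma$ stays in a compact subset of $\Gamma$, and $K=K_0$ on its limit set
$\Omega$. For~\eqref{eq:red} we have $\Phi_t\Omega=\Omega$ for all $t$. For
$\Psi$ we have $\Phi_h\Omega=\Omega$.
\end{thm}

\begin{thm}\label{thm:local}
Let $x_*$ be a nondegenerate local minimum of $U$ whose frequencies are linearly
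independent over $\mathbb Q$. Then $(x_*,0,0)$ is an asymptotically stable
equilibrium of~\eqref{eq:w}, and~\eqref{eq:law} holds for all $j$ and almost
every initial condition in its basin of attraction.
\end{thm}

We prove Theorem~\ref{thm:global} in section~\ref{sec:limit}, and
Theorem~\ref{thm:local} in sections~\ref{sec:nf} and~\ref{sec:cool}.
Theorems~\ref{thm:main} and~\ref{thm:generic} follow in
sections~\ref{sec:assemble} and~\ref{sec:gen}.

\subsection{Limit sets}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The function $g$ tends to $+\infty$ at both ends of $(0,\infty)$.
By~\eqref{eq:L} and assumption 1, the sublevel sets of $L$ are compact subsets
of $\Gamma$. By~\eqref{eq:dL}, a solution of~\eqref{eq:red} remains in one of
them, and $L$ converges along it. Hence $L$ is constant on the compact invariant
set $\Omega$, and~\eqref{eq:dL} gives $K=K_0$ there. Thus $\alpha=0$ on
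$\Omega$, and the flow on $\Omega$ is $\Phi_t$.

For the discrete dynamics, note that $\Phi_h$ preserves $L$. The rescaling
replaces $K$ by $K'=K+\theta(K_0-K)$ and multiplies $\kappa$ by $K'/K$. It
therefore changes $L$ by
\[
 K'-K-K_0\log(K'/K)=g(K')-g(K).
\]
This is negative unless $K=K_0$. So the orbit again stays in a sublevel set, $L$
is constant on $\Omega$, and $\Psi\Omega=\Omega$. For $\zeta\in\Omega$, the
equality $L(\Psi\zeta)=L(\zeta)$ gives $K(\Phi_h\zeta)=K_0$ and
$\Psi\zeta=\Phi_h\zeta$. Hence $\Phi_h\Omega=\Omega$ and $K=K_0$ on $\Omega$.
\end{proof}

In the discrete case, $U$ is known to be constant only at the rescaling times.
The next proposition shows that this suffices when $h$ is small.

\begin{prop}\label{prop:sample}
Under assumptions 1--3, for every $c\in\R$ there is $h_0>0$ with the following
property. If a solution of $\dot x=y$, $\dot y=-\nabla U(x)$ has energy at most
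$c$, and $U(x(kh))$ is independent of $k\in\Z$ for some $h\in(0,h_0]$, then the
solution is an equilibrium.
\end{prop}

\begin{proof}
Otherwise there are nonconstant solutions $\zeta_m=(x_m,y_m)$ with this property
for steps $h_m\to0$. The set $\mathcal E$ of equilibria with energy at most $c$
is finite. Put
$\ve_m=\sup_{t\in\R}\operatorname{dist}(\zeta_m(t),\mathcal E)>0$, and shift
time so that $\operatorname{dist}(\zeta_m(0),\mathcal E)\ge\ve_m/2$. Then
$U(x_m(t))$ is constant on a translate of $h_m\Z$.

By compactness, a subsequence of $\zeta_m$ converges locally uniformly to a
solution with constant $U$. By assumption 2 this is an equilibrium $(x_*,0)$.
Hence $\ve_m\to0$. Since $\mathcal E$ is finite and orbits are connected,
$\zeta_m$ stays within $\ve_m$ of $(x_*,0)$ for all time when $m$ is large.

Let $A$ be the Hessian of $U$ at $x_*$. By the Arzel\`a--Ascoli theorem, a
subsequence of $\ve_m^{-1}(x_m-x_*,y_m)$ converges locally uniformly to
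$(\xi,\dot\xi)$, where $\xi$ is a nonzero bounded solution of
$\ddot\xi=-A\xi$. Moreover $\ve_m^{-2}[U(x_m)-U(x_*)]$ converges locally
uniformly to $\frac12\xi\cdot A\xi$, which is therefore constant. A solution
bounded on $\R$ has no component in the negative eigenspaces of $A$. Thus
\[
 \tfrac12\xi\cdot A\xi=\sum_j\tfrac12e_j\bigl(1+\cos(2\omega_jt+\vartheta_j)\bigr),
\]
where $\omega_j^2$ are the positive eigenvalues and $e_j$ are the mode energies
of $\xi$. The $\omega_j$ are distinct by assumption 3. Hence all $e_j$ vanish,
which contradicts $\xi\ne0$.
\end{proof}

\subsection{Normal form}\label{sec:nf}

We now work under the hypotheses of Theorem~\ref{thm:local}. For
$(z,u)\in\mathbb C^n\times\R$, write $I_j=|z_j|^2$ and $\rho=|z|^2+|u|$.

\begin{prop}\label{prop:nf}
For every integer $m\ge4$ there are smooth local coordinates $(z,u)$, centered
at $(x_*,0,0)$, in which $E_j=I_j+O(\rho^{3/2})$ and~\eqref{eq:w} becomes
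\begin{equation}\label{eq:nf}
 \dot z_j=z_j\bigl(i\omega_j+f_j(I)\bigr)+R_j(z,u),\qquad
 \dot u=u\bigl(-\tau^{-1}+f_0(I)\bigr)+R_0(z,u).
\end{equation}
Here $f_0,\dots,f_n$ are polynomials vanishing at $0$, and
$|R_j|+|DR_j|=O(\rho^m)$ for $0\le j\le n$. For $j\ge1$ the linear part of $f_j$
does not depend on $m$, and
\begin{equation}\label{eq:Ref}
 2\operatorname{Re}f_j(I)=-c_jI_j+O(|I|^2),
\end{equation}
with $c_j$ as in~\eqref{eq:c}.
\end{prop}

\begin{proof}
Give weight $1$ to $z_j,\bar z_j$ and weight $2$ to $w,u$. We write $O_k$ for a
smooth function whose Taylor series contains only monomials of weight at least
$k$. By Taylor's theorem, such a function of $(z,u)$ is $O(\rho^{k/2})$.

(1) \emph{The Hamiltonian part.} By Birkhoff's
theorem~\cite[Appendix 7]{Arnold1}, there are symplectic coordinates
$(\tilde x,\tilde y)=(x,y)+O(|x|^2+|y|^2)$ such that, with
$z_j=(\tilde y_j+i\omega_j\tilde x_j)/\sqrt2$,
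\[
 U(x)-U(x_*)+\tfrac12|y|^2=\sum_jI_j+Q(I)+O(|z|^5)
\]
for a real quadratic form $Q$. The vector field $y\cdot\partial_y$ has
$z_j$-component $(z_j+\bar z_j)/2+O(|z|^2)$. Also
$z_j^2-\bar z_j^2=2i\omega_j\tilde x_j\tilde y_j$. Hence~\eqref{eq:w} becomes
\begin{align}
 \dot z_j&=i\omega_j\bigl(1+\partial_jQ(I)\bigr)z_j
   -\frac{w(z_j+\bar z_j)}{4\tau K_0}+O_4,\label{eq:z}\\
 \dot w&=-\frac w\tau+\frac i2\sum_k\omega_k(z_k^2-\bar z_k^2)+O_3 .\notag
\end{align}

(2) \emph{The corrector for $w$.} Define
\[
 \mathcal L_0=\sum_ki\omega_k(z_k\partial_{z_k}-\bar z_k\partial_{\bar z_k})
 -\tau^{-1}u\,\partial_u .
\]
The equation
$(\mathcal L_0+\tau^{-1})\phi=\frac i2\sum_k\omega_k(z_k^2-\bar z_k^2)$ has the
real solution
\[
 \phi(z)=\sum_k(a_kz_k^2+\bar a_k\bar z_k^2),\qquad
 a_k=\frac{i\omega_k\tau}{2(1+2i\omega_k\tau)} .
\]
Set $u=w-\phi(z)$. Then $\dot u=-u/\tau+O_3$, and~\eqref{eq:z} holds with
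$w=u+\phi(z)$.

(3) \emph{Removal of nonresonant terms.} The monomial $z^a\bar z^bu^c$ is an
eigenfunction of $\mathcal L_0$ with eigenvalue $i\omega\cdot(a-b)-c/\tau$. By
rational independence, this eigenvalue equals $i\omega_j$ only for the monomials
$z_jI^b$, and equals $-1/\tau$ only for the monomials $uI^b$. We call these
monomials resonant in $\dot z_j$ and $\dot u$, respectively.

A term of weight $k+1$ in $\dot z_j$, or of weight $k+2$ in $\dot u$, is said to
have degree $k$. Apart from $i\omega_jz_j$ and $-u/\tau$, all terms have degree
at least $1$. For $k=1,\dots,2m$ in turn, let $N_j$ and $N_0$ be the nonresonant
terms of degree $k$ in $\dot z_j$ and $\dot u$. Solve
\[
 (\mathcal L_0-i\omega_j)\psi_j=N_j,\qquad
 (\mathcal L_0+\tau^{-1})\psi_0=N_0
\]
monomial by monomial, and take $z_j-\psi_j$ and $u-\psi_0$ as new variables. The
function $\psi_0$ is real. This step removes $N_j$ and $N_0$, and its other
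effects have degree greater than $k$.

At the step $k=1$ we have $\psi_j=0$ for $j\ge1$, by~\eqref{eq:z}. Thus every
$\psi$ used has weight at least $3$, and each change of variables is tangent to
the identity. After the last step we obtain~\eqref{eq:nf} with remainders
$O_{2m+2}$. Their first derivatives are $O_{2m}$, as required. In the final
coordinates $(y_j+i\omega_jx_j)/\sqrt2=z_j+O_2$, so $E_j=I_j+O_3$.

(4) \emph{The cubic coefficients.} The step $k=1$ changes only $u$, and by terms
of weight $3$. So it does not affect the terms of weight $3$ in $\dot z_j$. The
later steps preserve the resonant terms of that weight. The only resonant term
in $(u+\phi)(z_j+\bar z_j)$ is $a_jz_j^2\bar z_j$. The linear part of $f_j$ is
therefore
\[
 i\omega_j\partial_jQ(I)-\frac{a_j}{4\tau K_0}I_j .
\]
Since $\operatorname{Re}a_j=\omega_j^2\tau^2/(1+4\omega_j^2\tau^2)$, this
gives~\eqref{eq:Ref}.
\end{proof}

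\subsection{Proof of Theorem~\ref{thm:local}}\label{sec:cool}

Let $G(z)=(z_jf_j(I))_{j=1}^n$. The cubic part of $G$ does not depend on $m$.
Hence there is a constant $B$, independent of $m$, such that
$\|DG(z)\|\le B|z|^2$ on a neighborhood of $0$. The neighborhood may depend on
$m$. Put
\[
 S=\sum_jc_j^{-1},\qquad \beta=2BS+1,
\]
and fix an integer $m>2n\beta+2$. We use the coordinates of
Proposition~\ref{prop:nf} for this $m$.

(1) \emph{Stability.} By~\eqref{eq:nf} and~\eqref{eq:Ref}, for small $\rho$,
\begin{equation}\label{eq:I}
 \dot I_j=I_j\bigl(-c_jI_j+O(\rho^2)\bigr)+O(\rho^m),\qquad
 \frac{d}{dt}|u|\le-\frac{|u|}{2\tau}+O(\rho^m),
\end{equation}
where the derivative of $|u|$ is taken from the right. Summing, we get
$\dot\rho\le-c\rho^2$ for some $c>0$ and all small $\rho$. The equilibrium is
therefore asymptotically stable. Every solution in its basin has
$\rho=O(t^{-1})$, and then $u=O(t^{-m})$ by~\eqref{eq:I}.

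(2) \emph{A dichotomy.} Fix a solution in the basin and an index $j$. We claim
that either
\begin{equation}\label{eq:exc}
 I_j(t)<t^{2-m}\quad\text{for all large }t,
\end{equation}
or $tI_j(t)\to1/c_j$. At times when $I_j\ge t^{2-m}$, the function $Y=1/I_j$
satisfies
\begin{equation}\label{eq:Y}
 \dot Y=c_j+O(t^{-2})Y+O(t^{-m})Y^2=c_j+O(t^{-2})Y .
\end{equation}
If $Y=t^{m-2}$ and $t$ is large, then
$\dot Y\le c_j+Ct^{m-4}<(m-2)t^{m-3}$. So if~\eqref{eq:exc} fails, then
$Y\le t^{m-2}$ for all large $t$, and~\eqref{eq:Y} holds from some time on.
Since $t^{-2}$ is integrable, variation of constants gives $Y/t\to c_j$. This
proves the claim.

In either case $\limsup t|z|^2\le S$. Since $E_j=I_j+O(t^{-3/2})$, it remains to
show that~\eqref{eq:exc} occurs only for a null set of initial conditions.

(3) \emph{The exceptional set is null.} For a large integer $k$, let
$\Sigma_{j,k}$ be the set of values at time $k$ of the solutions
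of~\eqref{eq:nf} that satisfy
\begin{equation}\label{eq:tube}
 |z|^2\le2S/t,\qquad |u|\le1/t,\qquad |z_j|^2\le t^{2-m}
 \qquad\text{for all }t\ge k .
\end{equation}
This set is closed. A solution satisfying~\eqref{eq:exc} lies in $\Sigma_{j,k}$
at time $k$ for all large $k$. The time-$k$ map of~\eqref{eq:w} is a
diffeomorphism onto its image. It therefore suffices to prove that
$\Sigma_{j,k}$ is null for large $k$.

Take two distinct solutions that satisfy~\eqref{eq:tube} and have the same value
$u(k)=u_0$. Let $(\delta z,\delta u)$ be their difference. The region
in~\eqref{eq:tube} is convex, so the mean value theorem gives
\begin{align*}
 |\delta\dot z-i\omega\,\delta z|
   &\le\frac{2BS}{t}|\delta z|+\frac{C}{t^{m}}\bigl(|\delta z|+|\delta u|\bigr),\\
 |\delta\dot u+\tau^{-1}\delta u|
   &\le\frac Ct\bigl(|\delta z|+|\delta u|\bigr).
\end{align*}
Here $\omega=\operatorname{diag}(\omega_1,\dots,\omega_n)$, and $C$ depends
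neither on $k$ nor on the solutions. The term $i\omega\,\delta z$ does not
change $|\delta z|$. If $k$ is large, then at any time $t\ge k$ with
$|\delta u|=|\delta z|$ we have
\[
 \frac{d}{dt}\bigl(|\delta u|-|\delta z|\bigr)
 \le\Bigl(-\frac1\tau+\frac{C'}t\Bigr)|\delta z|<0 .
\]
Since $\delta u(k)=0$, it follows that $|\delta u|\le|\delta z|$ for all
$t\ge k$. Consequently $\frac d{dt}|\delta z|\ge-\beta|\delta z|/t$, and
\[
 |\delta z(k)|\le(t/k)^\beta|\delta z(t)| .
\]
Thus, for every $t\ge k$, the slice $\Sigma_{j,k}\cap\{u=u_0\}$ is the image of
a subset of $\{|z|\le1,\ |z_j|^2\le t^{2-m}\}$ under a $t^\beta$-Lipschitz map.
Its $2n$-dimensional measure is at most $Ct^{2n\beta+2-m}$, which tends to zero
by the choice of $m$. By Fubini's theorem, $\Sigma_{j,k}$ is null. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:assemble}

(a) On a Newtonian orbit with $K=K_0$, conservation of energy makes $U$
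constant. So the assertions about solutions follow from
Theorem~\ref{thm:global}. By Poincar\'e recurrence, an invariant probability
measure is carried by points that belong to their own limit sets. These lie in
the null set $\{K=K_0\}$.

(b) By (a) and assumption 2, every limit point has $y=0$ and $\nabla U(x)=0$.
It then has $\kappa=K=K_0$.

(c) The limit set is connected and the critical points are isolated, so $x(t)$
converges to one of them, $x_*$. Let $A$ be the Hessian there. The linearization
of~\eqref{eq:w} at $(x_*,0,0)$ is
\[
 \dot x=y,\qquad \dot y=-Ax,\qquad \dot w=-w/\tau .
\]
If $x_*$ is not a local minimum, then $A$ has a negative eigenvalue and this
system has a positive one. Apply the center-stable manifold
theorem~\cite[Theorem III.7]{Shub} to the time-one map. It says that all points
whose forward orbits stay in a sufficiently small neighborhood of the
equilibrium lie in a $C^1$ submanifold of positive codimension. The initial
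conditions converging to the equilibrium lie in countably many preimages of this
submanifold, so they form a null set.

There are countably many critical points, and Theorem~\ref{thm:local} applies at
each local minimum. This proves (c) for almost every $(x,y,w)$. The map
$(x,y,P)\mapsto(x,y,w)$ is a submersion on $\Gamma$, so it also holds for almost
every $(x,y,P)$.

(d) By Theorem~\ref{thm:global}, each point of the limit set $\Omega$ lies on a
Newtonian solution with $K(kh)=K_0$ for all $k\in\Z$. Thus $U(x(kh))$ is
constant. The internal energy $U+|y|^2/2$ of this solution is at most
$c-g(K_0)$. By Proposition~\ref{prop:sample}, it is an equilibrium if $h\le h_0$,
where $h_0$ does not depend on $\theta$. Since the direction of $P$ is fixed,
$\Omega$ is a finite set of fixed points of $\Psi$. The distance between
consecutive iterates then tends to zero, so $\Omega$ is a single point. \qed

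\subsection{Proof of Theorem~\ref{thm:generic}}\label{sec:gen}

We prove a slightly more general statement, which is used again in
section~\ref{sec:rot}. In it $R=\infty$ is allowed, meaning that $\chi>0$
everywhere.

\begin{prop}\label{prop:saari}
Let $U$ and a countable family $(s_a)$ be smooth real functions on an open
subset of $\R^n$. Suppose that the sets $\{s_a<R^2\}$ form a locally finite
family, and that each point lies in at most $n_0$ of them, where $n_0\ge1$. Let
$\Pi$ be the space of polynomials of degree less than $n_0(4n+3)$. For
$\pi\in\Pi$ put
\[
 W_\pi=\sum_a(\chi\pi)(s_a),\qquad U_\pi=U+W_\pi,\qquad
 X_\pi=y\cdot\nabla_x-\nabla U_\pi\cdot\nabla_y .
\]
Then the following holds for almost every $\pi\in\Pi$. If
$X_\pi^kU_\pi(x,y)=0$ for all $k\ge1$, then $\nabla s_a(x)\cdot y=0$ for every
$a$ with $s_a(x)<R^2$.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the open set of $(x,y)$ for which some $a$ has $s_a(x)<R^2$
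and $\nabla s_a(x)\cdot y\ne0$. Put $k_0=2n+1$ and define
\[
 F:\mathcal W\times\Pi\to\R^{k_0},\qquad F_k(x,y,\pi)=X_\pi^{2k}U_\pi(x,y).
\]
We show that $F$ is a submersion. By induction on $l$,
\begin{equation}\label{eq:Lie}
 X_\pi^lU_\pi=D^lU_\pi(x)[y,\dots,y]+\mathcal P_l,
\end{equation}
where $\mathcal P_l$ is a polynomial in $y$ and in the derivatives of $U_\pi$ at
$x$ of order less than $l$.

Fix $(x,y)\in\mathcal W$. Choose $a$ as in the definition of $\mathcal W$, and
put $\sigma=s_a(x)$. Let $\sigma_1,\dots,\sigma_e$ be the other distinct values
below $R^2$ among the $s_b(x)$, so that $e\le n_0-1$. For $1\le k\le k_0$ set
\[
 \pi_k(s)=(s-\sigma)^{2k}\prod_{i=1}^e(s-\sigma_i)^{2k_0+1}.
\]
Its degree is less than $n_0(2k_0+1)$, so $\pi_k\in\Pi$.

Consider the terms of $W_{\pi_k}$ at $x$. Those with $s_b(x)\ge R^2$ vanish to
infinite order. Those with $s_b(x)=\sigma_i$ have zero derivatives through order
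$2k_0$. Hence all derivatives of $W_{\pi_k}$ of order less than $2k$ vanish at
$x$, and
\[
 D^{2k}W_{\pi_k}(x)[y,\dots,y]
 =(2k)!\,\chi(\sigma)\prod_{i=1}^e(\sigma-\sigma_i)^{2k_0+1}
 \sum_{b:\,s_b(x)=\sigma}\bigl(\nabla s_b(x)\cdot y\bigr)^{2k}.
\]
This is nonzero, since the summands are nonnegative and the one with $b=a$ is
positive. By~\eqref{eq:Lie}, the derivative of $F_l$ in the direction $\pi_k$
vanishes for $l<k$ and is nonzero for $l=k$. So $F$ is a submersion.

It follows that $F^{-1}(0)$ is empty or a submanifold of dimension
$2n+\dim\Pi-k_0=\dim\Pi-1$. Its projection to $\Pi$ is a null set. Every $\pi$
outside this projection has the stated property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
All the perturbations are smooth and bounded, so they preserve assumption 1.

(a) Lift to the universal cover $\R^n$ of the reduced torus. Apply
Proposition~\ref{prop:saari} to the functions $s_a=|r_i-r_j+\nu|^2$, with
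$n_0=\binom N2\lceil2R/\ell+1\rceil^d$. Along a motion with constant $U_\pi$,
all the functions $X_\pi^kU_\pi$, $k\ge1$, vanish. This gives the first
assertion.

Now let $R>\sqrt d\,\ell$. For a pair $i<j$, choose $\nu$ with
$\xi=r_i-r_j+\nu\in[0,\ell)^d$. Let $e_1,\dots,e_d$ be the standard basis. The
vectors $\xi,\xi-\ell e_1,\dots,\xi-\ell e_d$ have length less than $R$ and span
$\R^d$. At a point where all $X_\pi^kU_\pi$ vanish, $\dot r_i-\dot r_j$ is
orthogonal to each of them, and so is zero. Therefore
\begin{equation}\label{eq:strong}
 X_\pi^kU_\pi(x,y)=0\ \text{ for all }k\ge1\quad\Longrightarrow\quad y=0 .
\end{equation}
This implies assumption 2.

(b) Let $X_v$ be the Newtonian vector field of $U_v$, and let $\mathcal C$ be a
compact subset of $\mathcal O\times(\R^n\setminus\{0\})$. Consider the set of
$v$ for which all $X_v^kU_v$, $k\ge1$, vanish at a common point of $\mathcal C$.
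This set is closed. It has empty interior, by~\eqref{eq:strong} applied to the
base potential $U_v$ with arbitrarily small $\pi$. Exhausting by countably many
$\mathcal C$ shows that assumption 2 holds on a residual set.
Appendix~\ref{app} proves the same for assumption 3.
\end{proof}

\section{Examples and extensions}\label{sec:examples}

\subsection{The Verlet scheme and broken symmetry}

In a simulation Newton's equations are discretized, and momentum may be only
approximately conserved. Neither change removes the effect.

\begin{prop}
Let assumptions 1--3 hold and let $\delta>0$. For almost every initial condition
there is $\ve>0$ such that $|y|\le\delta$ and $|\kappa-K_0|\le\delta$ at all
large times, for each of the following dynamics:
\begin{itemize}
\item[(a)] the velocity Verlet scheme with step $h\le\ve$, each step being
followed by~\eqref{eq:rescale} with $\theta=h/\tau$;
\item[(b)] the system~\eqref{eq:B} with potential $U+W$, where $W(q)$ is smooth,
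need not be translation invariant, and satisfies $\|\nabla W\|_\infty\le\ve$.
\end{itemize}
\end{prop}

\begin{proof}
We use the standard persistence argument for attracting sets;
compare~\cite{KL}. By Theorems~\ref{thm:main} and~\ref{thm:local}, almost every
point $\zeta=(q,p)$ is attracted to a compact asymptotically stable set
$\mathcal F=\{x=x_*,\ y=0,\ \kappa=K_0\}$. Choose a compact neighborhood
$\mathcal N$ of $\mathcal F$, contained in its basin, whose forward orbit
satisfies the two bounds with $\delta/2$. Attraction is uniform on compact
subsets of the basin. So there is $t_1>0$ such that the time-$t$ map sends
$\mathcal N\cup\{\zeta\}$ into the interior of $\mathcal N$ for all $t\ge t_1$.

As $\ve\to0$, both modified dynamics converge to the flow of~\eqref{eq:B},
uniformly for initial points in $\mathcal N\cup\{\zeta\}$ and times in
$[0,t_1+1]$. In (a) this is the convergence of a consistent one-step method, and
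in (b) it is Gronwall's inequality. For small $\ve$, the modified dynamics
therefore sends $\mathcal N\cup\{\zeta\}$ into $\mathcal N$ at some time
$t_2\in[t_1,t_1+1]$. Its orbits from $\mathcal N$ satisfy the two bounds up to
time $t_2$. Iterating proves the claim.
\end{proof}

\subsection{A rotating molecule}\label{sec:rot}

Removing the motion of the center of mass does not protect an isolated molecule.
Let $r_i\in\R^3$ with $\sum_im_ir_i=0$. Suppose that $U$ is smooth and rotation
invariant, has compact sublevel sets, and satisfies $U\ge c|q|-C$ for some
$c>0$. Let $J$ be a component of the angular momentum with $J(0)\ne0$.

Under~\eqref{eq:B} we have $\dot J=\alpha J$, so $L=H-K_0\log J^2$
satisfies~\eqref{eq:dL}. Since $J^2\le2K|q|^2$,
\[
 L\ge\bigl[U-K_0\log(1+|q|^2)\bigr]+\bigl[K-K_0\log(2K)\bigr].
\]
On a sublevel set of $L$, this bounds $|q|$, $U$ and $K$ from above. The
definition of $L$ then bounds $|J|$ away from zero. Thus the sublevel sets are
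compact, and the proof of Theorem~\ref{thm:global} applies. All limiting motions
have $K=K_0$ and constant $U$.

Now apply Proposition~\ref{prop:saari} with $s_{ij}=|r_i-r_j|^2$ and
$\chi(s)=e^{-s}$. The perturbations $W_\pi$ are bounded and rotation invariant.
For almost every $\pi$, all mutual distances are constant along every limiting
motion for $U_\pi$. The molecule becomes a rigid body that spins with kinetic
energy $K_0$.

\subsection{Stochastic rescaling with reduced noise}

Bussi, Donadio and Parrinello~\cite{Bussi} corrected~\eqref{eq:B} by making the
rescaling random. Their process has the generator
\[
 \mathcal A=X+\tau^{-1}\bigl[(K_0-K)\partial_K+\Theta K\partial_K^2\bigr]
\]
with $\Theta=\Theta_0:=2K_0/(dN)$. Here $X$ is the Newtonian vector field, and
$\partial_K$ is taken at fixed $x$ and $p/|p|$. The case $\Theta=0$
is~\eqref{eq:red}. Intermediate values were studied numerically
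in~\cite[section 3.3.2]{Braun}, where almost all kinetic energy was seen to pass
into translation as the noise decreases. The next formula accounts for this and
needs no genericity.

\begin{prop}
Let assumption 1 hold and let $0<\Theta\le\Theta_0$. The process on $\Gamma$
with generator $\mathcal A$ does not explode, and it preserves the probability
measure
\[
 \mu_\Theta\propto|P|^{2K_0/\Theta-dN}e^{-H/\Theta}\,dx\,dy\,dP .
\]
\end{prop}

\begin{proof}
At fixed $x$ and $p/|p|$, the function $L$ equals $g(K)$ plus a constant. Since
$\Theta\le K_0$,
\[
 \tau\mathcal AL=2K_0-K-K_0(K_0-\Theta)/K\le2K_0 .
\]
As $L$ has compact sublevel sets, there is no explosion. The coefficients of the
corresponding stochastic equation are smooth, so the martingale problem is well
posed.

The Newtonian flow preserves $\mu_\Theta$. Conditionally on $x$ and $p/|p|$, the
density of $K$ is proportional to $f(K)=K^{K_0/\Theta-1}e^{-K/\Theta}$, and
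$(\Theta Kf)'=(K_0-K)f$. Integration by parts gives
$\int\mathcal A\varphi\,d\mu_\Theta=0$ for all $\varphi\in C_c^\infty(\Gamma)$.
By Echeverr\'ia's theorem~\cite[Theorem 4.9.17]{EK}, this identity yields a
stationary solution of the martingale problem with marginal $\mu_\Theta$.
Uniqueness gives invariance.
\end{proof}

Under $\mu_\Theta$, the internal variables $(x,y)$ have exactly the Gibbs
distribution at temperature $\Theta$. The remaining kinetic energy, with mean
$K_0-n\Theta/2$, belongs to the center of mass. In this stationary state the
internal temperature is set by the noise and not by the target $K_0$. As
$\Theta\to0$, the law of $x$ concentrates on the global minima of $U$.

\section{Conclusion}\label{sec:conclusion}

When the total momentum is nonzero, the Berendsen thermostat decreases
$H-K_0\log\kappa$ and so acts as a minimization method for the potential energy.
For generic pair interactions the flying ice cube is the limit of every
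trajectory, and almost every trajectory approaches it according
to~\eqref{eq:law}.

Three questions are not settled here. First, for a prescribed potential such as
the unperturbed Lennard-Jones potential, Theorem~\ref{thm:main}(a) applies, but
identifying the limit requires a classification of the motions with constant
potential energy. Second, symmetric crystals can have repeated frequencies, and
our proof of~\eqref{eq:law} does not cover them. Third, when all conserved
momenta are exactly zero, $L$ is undefined. The weaker failure of equipartition
seen numerically in that case~\cite{Braun} needs a different argument.

\appendix
\section{Genericity of assumption 3}\label{app}

For $k\in\Z^n\setminus\{0\}$ and a real symmetric $n\times n$ matrix $A$ with
eigenvalues $\mu_1,\dots,\mu_n$, put
\[
 \Delta_k(A)=\prod_{\sigma\in S_n}\ \prod_{\epsilon\in\{\pm1\}^n}\
 \sum_{j=1}^n\epsilon_jk_j\sqrt{\mu_{\sigma(j)}} .
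\]
This expression is symmetric in the square roots and even in each of them. It is
therefore a homogeneous polynomial in the entries of $A$.

For a compact set $\mathcal C\subset\mathcal O$, let $\mathcal G_{\mathcal C,k}$
be the set of $v$ such that the Hessian $A$ of $U_v$ satisfies
$\Delta_k(A)\det A\ne0$ at every critical point in $\mathcal C$. This set is
open. Assumption 3 holds on the intersection of these sets over all $k$ and a
countable exhaustion of $\mathcal O$. It remains to prove that each of them is
dense.

The $n$ components $\xi_1,\dots,\xi_n$ of the vectors $r_1-r_j$, $2\le j\le N$,
are coordinates on the reduced torus. Any sum of smooth periodic functions of
single coordinates $\xi_a$ is an admissible perturbation. The differentials of
$\cos(2\pi\xi_a/\ell)$ and $\sin(2\pi\xi_a/\ell)$ span every cotangent space. By
Sard's theorem, adding almost any linear combination of these functions makes
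all critical points nondegenerate.

There are then finitely many critical points in $\mathcal C$. Under a small
perturbation they move continuously, and every critical point in $\mathcal C$
arises from one of them. The condition $\Delta_k\ne0$ is open, so it suffices to
achieve it at one critical point $x_*$ at a time.

For $\eta>0$, choose an admissible $W$ that equals
$\frac12\sum_a\eta^a(\xi_a-\xi_a(x_*))^2$ near $x_*$, and let $A'$ be its
Hessian. By the min-max principle, the eigenvalues of $A'$ are comparable to
$\eta,\eta^2,\dots,\eta^n$, with constants independent of $\eta$. For small
$\eta$, each factor of $\Delta_k(A')$ is dominated by a single nonzero term.
Hence $\Delta_k(A')\ne0$.

Adding $tW$ keeps $x_*$ critical and changes its Hessian from $A$ to $A+tA'$.
The polynomial $t\mapsto\Delta_k(A+tA')$ has leading coefficient
$\Delta_k(A')$. It is therefore nonzero for all sufficiently small $t\ne0$. This
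proves density, and completes the proof of Theorem~\ref{thm:generic}(b). \qed

\begin{thebibliography}{99}

\bibitem{Arnold1}
{\sc V.~I. Arnold}, {\em Mathematical Methods of Classical Mechanics}, 2nd ed.,
Springer, 1989.

\bibitem{Arnold2}
{\sc V.~I. Arnold}, {\em Geometrical Methods in the Theory of Ordinary
Differential Equations}, 2nd ed., Springer, 1988.

\bibitem{Berendsen}
{\sc H.~J.~C. Berendsen, J.~P.~M. Postma, W.~F. van Gunsteren, A.~DiNola, and
J.~R. Haak}, {\em Molecular dynamics with coupling to an external bath},
J. Chem. Phys., 81 (1984), pp.~3684--3690.

\bibitem{Braun}
{\sc E.~Braun, S.~M. Moosavi, and B.~Smit}, {\em Anomalous effects of velocity
rescaling algorithms: the flying ice cube effect revisited}, J. Chem. Theory
Comput., 14 (2018), pp.~5262--5272; arXiv:1805.02295.

\bibitem{Bussi}
{\sc G.~Bussi, D.~Donadio, and M.~Parrinello}, {\em Canonical sampling through
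velocity rescaling}, J. Chem. Phys., 126 (2007), 014101.

\bibitem{EK}
{\sc S.~N. Ethier and T.~G. Kurtz}, {\em Markov Processes: Characterization and
Convergence}, Wiley, 1986.

\bibitem{Golo}
{\sc V.~L. Golo and K.~V. Shaitan}, {\em Nonlinear regimes in thermostats of
Berendsen's type}, arXiv:cond-mat/0112477.

\bibitem{Harvey}
{\sc S.~C. Harvey, R.~K.-Z. Tan, and T.~E. Cheatham III}, {\em The flying ice
cube: velocity rescaling in molecular dynamics leads to violation of energy
equipartition}, J. Comput. Chem., 19 (1998), pp.~726--740.

\bibitem{KL}
{\sc P.~E. Kloeden and J.~Lorenz}, {\em Stable attracting sets in dynamical
systems and in their one-step discretizations}, SIAM J. Numer. Anal., 23 (1986),
pp.~986--995.

\bibitem{LaSalle}
{\sc J.~P. LaSalle}, {\em The Stability of Dynamical Systems}, SIAM, 1976.

\bibitem{Lemak}
{\sc A.~S. Lemak and N.~K. Balabaev}, {\em On the Berendsen thermostat},
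Mol. Simul., 13 (1994), pp.~177--187.

\bibitem{Morishita}
{\sc T.~Morishita}, {\em Fluctuation formulas in molecular-dynamics simulations
with the weak coupling heat bath}, J. Chem. Phys., 113 (2000), pp.~2976--2982.

\bibitem{SS}
{\sc T.~Schmah and C.~Stoica}, {\em Saari's conjecture is true for generic
vector fields}, Trans. Amer. Math. Soc., 359 (2007), pp.~4429--4448;
arXiv:math/0510012.

\bibitem{Shub}
{\sc M.~Shub}, {\em Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem{Woodcock}
{\sc L.~V. Woodcock}, {\em Isothermal molecular dynamics calculations for liquid
salts}, Chem. Phys. Lett., 10 (1971), pp.~257--261.

\end{thebibliography}

\end{document}
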